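\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\title{Stability of the monotone optimal map in Monge's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

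\begin{abstract}
We prove that the ray-monotone solution of Monge's problem, where the cost is the distance, depends continuously on the source and target densities in the strong $L^1$ topology. This holds in every dimension and for all densities with finite first moment. Stability under weak convergence, which was asked by Santambrogio, is known to fail. The heart of the proof is a second-order result: the Hessians of the Kantorovich potentials converge in measure. We also show that the critical exponent in the uniform convexity estimate of Fathi, Goldman and Tsodyks for $W_1$ is $2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$ and let $\lambda,\mu$ be probability densities on $\R^n$ with finite first moments. Monge's problem is
\begin{equation}\label{eq:monge}
 W_1(\lambda,\mu)=\min_{T\#\lambda=\mu}\int_{\R^n}|T(x)-x|\,\lambda\,dx .
\end{equation}
Its solutions move the mass along the rays of a Kantorovich potential $\psi$. Any forward rearrangement inside the rays is optimal, so in general there are many solutions. Exactly one of them is monotone on each ray, see \cite{CFM,FM,AP} and \cite[Chapter 3]{Sa}. We call it the \emph{monotone map} and denote it by $T$. All solutions share the same \emph{transport density} $\sigma\ge0$, which satisfies $\nabla\cdot(\sigma\nabla\psi)=\lambda-\mu$.

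This paper asks whether $T$ depends continuously on $\lambda$ and $\mu$. For the costs $|x-y|^p$ with $p>1$, the corresponding statement follows from uniqueness, and there is a quantitative theory \cite{DM,MT} which for $p=2$ has reached sharp exponents \cite{Me,Fo,OAI,WW}. For $p=1$, compactness only shows that limits of monotone plans are optimal. Santambrogio \cite[Section 3.1.5]{Sa} asked whether they are monotone when the marginals converge weakly, and Gw\'o\'zd\'z \cite{Gw} gave a counterexample with oscillating targets. On the positive side, Fathi, Goldman and Tsodyks \cite{FGT} proved quantitative stability of $\nabla\psi$, that is, of the direction in which the mass moves. This does not say how far it moves, and we know of no positive result for $T$ under general perturbations of the data. Our main theorem gives one, with no assumption on the supports or on the regularity of the densities.

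\begin{theorem}\label{thm:main}
Let $\lambda_k,\mu_k,\lambda,\mu$ be probability densities on $\R^n$ with finite first moments, such that
\begin{equation}\label{eq:conv}
 \int_{\R^n}(1+|x|)\big(|\lambda_k-\lambda|+|\mu_k-\mu|\big)dx\to0 .
\end{equation}
Let $T_k,T$ be the monotone maps, $\sigma_k,\sigma$ the transport densities and $\psi_k,\psi$ any Kantorovich potentials. Then:
\begin{enumerate}
\item[(i)] $\lambda_kT_k\to\lambda T$ in $L^1(\R^n)$. In particular the monotone plans converge weakly, and if $\lambda_k=\lambda$ then $T_k\to T$ in $L^1(\lambda)$.
\item[(ii)] $\sigma_k\to\sigma$ strongly in $L^1(\R^n)$.
\item[(iii)] $D^2\psi_k\to D^2\psi$ in measure with respect to $\sigma\,dx$.
\end{enumerate}
\end{theorem}

Here $D^2\psi$ is the pointwise Hessian, which exists almost everywhere on the union of the rays and is set to zero elsewhere. Weak convergence of $\sigma_k$ is classical; the point of (ii) is that the convergence is strong.

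\begin{remark}
The theorem applies to the convolutions $\rho_\eps*\lambda$ and $\rho_\eps*\mu$ studied in \cite{FGT}, for any kernel with finite first moment. Thus the monotone map is recovered as the noise vanishes. It also shows that the monotone map computed from density estimators which are consistent in the sense of \eqref{eq:conv} is itself consistent.
\end{remark}

On sets of densities which are compact in $L^1$, weak and strong convergence coincide. There Santambrogio's question has a positive answer, with a uniform modulus.

\begin{corollary}\label{cor:BV}
For $R,M>0$ there is a function $\omega$, with $\omega(0+)=0$, such that the following holds. If $\lambda,\mu,\lambda',\mu'$ are probability densities supported in $B_R$ with $BV$ norms at most $M$, then
\[
 \|\lambda T-\lambda'T'\|_{L^1}+\|\sigma-\sigma'\|_{L^1}\le\omega\big(W_1(\lambda,\lambda')+W_1(\mu,\mu')\big).
\]
\end{corollary}

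\begin{remark}
Taking for $(\lambda',\mu')$ a translate of $(\lambda,\mu)$ gives a uniform $L^1$ modulus of continuity for $\sigma$, although $\sigma$ need not be in $BV$ \cite{Dw}. We do not obtain an explicit $\omega$. No modulus can depend only on upper and lower bounds for the densities, even if the data are compared in $L^1$; see Remark \ref{rem:example}.
\end{remark}

Let us describe the proof. On the ray through $x$, the monotone map is determined by the restrictions of $\lambda$ and $\mu$, weighted by the Jacobian $\det(\Id+sD^2\psi(x))$. This is why (i) is a second-order question. Even when their directions converge, the rays of $\psi_k$ could alternately focus and spread on a small scale, or break into shorter pieces, and either would change the limit of $T_k$.

The reason this does not happen is suggested by the formal identity
\[
 \int(\lambda-\mu)\Delta\psi=\int\sigma|D^2\psi|^2,
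\]
which describes the rate at which the heat flow decreases $W_1$. The left-hand side is linear in the Hessian, while the right-hand side is strictly convex in it. The identity cannot be used as it stands, because $\sigma_k$ oscillates together with $D^2\psi_k$ and because $\Delta\psi_k$ is singular at the ends of the rays. We replace it by a one-sided and relative version. We blow up around a typical ray of $\psi$, touch $\psi_k$ from below by paraboloids on each cross-section, and consider the Jacobian $\theta$ of the contact map. This function has two properties:
\begin{itemize}
\item it decreases along the rays of $\psi_k$, at a rate which controls $|D^2\psi_k-D^2\psi|^2$;
\item its average is asymptotically at most one on every cross-section, and at least one on those where $\mu>\lambda$.
\end{itemize}
Since mass only moves forward, these are compatible only if the rate tends to zero.

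Contact sets and the area formula come from the Alexandrov--Bakelman--Pucci method, see e.g.\ \cite{Sav}, and \v Sver\'ak \cite{Sv} used one-sided determinants to exclude oscillations of gradients. For the quadratic cost, the analogue of (iii) is due to De Philippis and Figalli \cite{DPF}. Their proof uses the concavity of the Monge--Amp\`ere equation, which we do not have here.

Our second result concerns the uniform convexity of the dual problem. In \cite[Theorem 1.9]{FGT}, estimate \eqref{eq:alpha} below is proved for $\alpha>3$, and \cite[Remark 4.7]{FGT} shows that it fails for $\alpha<2$. We close this gap, except for the endpoint.

\begin{theorem}\label{thm:exp}
Let $\X\subset\R^n$ be compact, with $|\{x\in\X: d(x,\partial\X)\le r\}|\le Pr$ for all $r>0$. Let $\lambda$ be a probability density supported in $\X$ with $M^{-1}\le\lambda\le M$ on $\X$. Let $\mu$ be any probability measure with finite first moment which does not charge the interior of $\X$, and let $\psi$ be a Kantorovich potential. For a $1$-Lipschitz function $\phi$, set $\delta=\int(\psi-\phi)\,d(\mu-\lambda)$. Then
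\[
 \|\nabla\psi-\nabla\phi\|_{L^1(\lambda)}\le C\sqrt\delta\,\log(2+1/\delta),
\]
with $C=C(n,P,M,\diam\X)$. In particular, for every $\alpha>2$,
\begin{equation}\label{eq:alpha}
 \|\nabla\psi-\nabla\phi\|_{L^1(\lambda)}^\alpha\le C_\alpha\,\delta .
\end{equation}
\end{theorem}

The assumption on $\X$ holds if $\partial\X$ is rectifiable, as assumed in \cite{FGT}.

Section \ref{sec:prelim} collects facts about transport rays. Section \ref{sec:second} contains the main step, the convergence of the Hessians on $\{\lambda\ne\mu\}$. Theorem \ref{thm:main} is deduced in Section \ref{sec:map}, and Theorem \ref{thm:exp} is proved in Section \ref{sec:exp}.

\section{Notation and preliminaries}\label{sec:prelim}
We write $|E|$ for Lebesgue measure, $\one_E$ for the indicator function, $B_R$ for the open ball of radius $R$ centered at the origin, and $h_\pm$ for the positive and negative parts of $h$. Matrices carry the operator norm.

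\subsection{Transport rays}
Let $\psi$ be $1$-Lipschitz on $\R^n$. The following facts are classical; see \cite{CFM,FM} and \cite[Theorem 1.4 and Sections 2--3]{Kl}. We recall where they come from in order to fix the form in which they are used.

A \emph{ray} is a maximal open interval of a line on which $\psi$ increases at unit speed. The rays are disjoint, and their endpoints form a null set. On their union $\cT$ the function $\psi$ is differentiable, and $e=\nabla\psi$ is the direction of the ray. For $x\in\cT$ we set $x_s=x+se(x)$, and we let $I(x)=(a(x),b(x))\ni0$ be the set of $s$ for which $x_s$ belongs to the ray of $x$.

Let $\cT^r=\{a\le-r,\ b\ge r\}$. From $|\psi(z)-\psi(x)-s|\le|z-x_s|$ we get
\[
 |\psi(z)-\psi(x)-e(x)\cdot(z-x)|\le\frac{|z-x|^2}{2r}\qquad(x\in\cT^r,\ z\in\R^n).
\]
Hence $e$ is $C/r$-Lipschitz on $\cT^r$, and by Whitney's theorem $\psi$ agrees to first order on $\cT^r$ with a $C^{1,1}$ function. It follows that at a.e.\ point of $\cT$ the function $\psi$ has a second-order Taylor expansion, whose Hessian $D^2\psi$ is the approximate differential of $e$. Now differentiate the identity $e(x_s)=e(x)$ and discard a null union of rays. We obtain a field $A$ of symmetric matrices on $\cT$, equal to $D^2\psi$ a.e., such that for $s\in I(x)$
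\begin{equation}\label{eq:riccati}
 A(x_s)=A(x)(\Id+sA(x))^{-1},\qquad Ae=0,\qquad -\frac1b\,\Id\le A\le\frac1{|a|}\,\Id .
\end{equation}
We set $A=0$ outside $\cT$. Let $J(x,s)=\det(\Id+sA(x))$, and for a function $\vhi$ on $\R^n$ let
\[
 \vhi^x(s)=\vhi(x_s)J(x,s)\one_{I(x)}(s).
\]
The area formula gives, for each $s\in\R$ and $\vhi\ge0$,
\begin{equation}\label{eq:shift}
 \int_\cT\vhi^x(s)\,dx=\int_{\{z\in\cT:\,-s\in I(z)\}}\vhi(z)\,dz .
\end{equation}
It also gives a measure $q$, carried by a set which meets each ray at most once, such that
\begin{equation}\label{eq:disint}
 \int_\cT\vhi\,dx=\int\Big(\int_\R\vhi^x(s)\,ds\Big)dq(x).
\end{equation}

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(i)] If $L\subset I(x)$ is a bounded interval, then $\sup_LJ(x,\cdot)\le\frac n{|L|}\int_LJ(x,s)\,ds$.
\item[(ii)] If $E\subset\cT$, then $\int_E\|\vhi^x\|_{L^1(\R)}dx\le\diam(E)\|\vhi\|_{L^1}$.
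\item[(iii)] Let $0<\ell\le r$ and $E\subset\{a\le-r,\ b\le\ell\}$. If $U$ contains $x_s$ for all $x\in E$ and $-r/2\le s\le0$, then $|E|\le2^n(\ell/r)|U|$. The same holds with the orientation of the rays reversed.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $J(x,\cdot)^{1/(n-1)}$ is a geometric mean of positive affine functions on $I(x)$, so it is concave. This gives (i). For (ii), apply \eqref{eq:shift} to $z\mapsto|\vhi(z)|\one_E(z_{-s})$ and integrate in $s$. For (iii), the sets $\{x_{-i\ell}:x\in E\}$, for integers $0\le i\le r/(2\ell)$, are disjoint subsets of $U$. By concavity and \eqref{eq:shift}, each has measure at least $2^{1-n}|E|$.
\end{proof}

We need a version of Lebesgue's theorem in which points are replaced by rays.

\begin{lemma}\label{lem:leb}
Let $\vhi\in L^1_{loc}(\R^n)$. For a.e.\ $x\in\cT$ and every compact interval $L\subset I(x)$,
\[
 \lim_{\eps\to0}\eps^{1-n}\int_L\int_{\{\xi\perp e(x),\,|\xi|<\eps\}}|\vhi(x_s+\xi)-\vhi(x_s)|\,d\xi\,ds=0 .
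\]
\end{lemma}
\begin{proof}
Let $\Pi$ be a hyperplane with unit normal $\nu$, let $r>0$, and let $K=\Pi\cap\cT^r\cap\{e\cdot\nu\ge1/2\}$. Extend $v=e/(e\cdot\nu)$ from $K$ to a bounded Lipschitz map on $\Pi$ with $v\cdot\nu=1$. For some $\tau=\tau(n,r)\in(0,r/2)$, the map $(y,t)\mapsto y+tv(y)$ is bi-Lipschitz from $\Pi\times(-\tau,\tau)$ onto a slab.

Apply Lebesgue's theorem to the $L^1(-\tau,\tau)$-valued function $y\mapsto\vhi(y+\cdot\,v(y))$. For $\HH^{n-1}$-a.e.\ $y\in K$ this gives the claim on the piece of the ray of $y$ inside the slab, with discs parallel to $\Pi$ in place of orthogonal ones. The two versions are equivalent, because translations along the ray are continuous in $L^1$. The rays through the exceptional points fill a null set, and countably many choices of $(\Pi,r)$ cover every ray by such open pieces.
\end{proof}

\subsection{Optimal transport}
A Kantorovich potential for $(\lambda,\mu)$ is a $1$-Lipschitz function $\psi$ with $\int\psi\,d(\mu-\lambda)=W_1(\lambda,\mu)$. A plan $\gamma$ is optimal if and only if $\psi(y)-\psi(x)=|y-x|$ for $\gamma$-a.e.\ $(x,y)$. The transport density is defined from any optimal plan by
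\begin{equation}\label{eq:defsigma}
 \int\vhi\,\sigma\,dx=\int\Big(\int_{[x,y]}\vhi\,d\HH^1\Big)d\gamma(x,y).
\end{equation}
It is absolutely continuous as soon as $\lambda$ is \cite{FM,Sa}, and its mass is $W_1(\lambda,\mu)$. For every $1$-Lipschitz $\phi$ we have the inequality of \cite[Lemma 4.1]{FGT},
\begin{equation}\label{eq:FGT}
 \int(\psi-\phi)\,d(\mu-\lambda)=\int(1-\nabla\phi\cdot\nabla\psi)\,\sigma\ge\frac12\int|\nabla\psi-\nabla\phi|^2\sigma .
\end{equation}
In particular $\nabla\psi$, and hence $D^2\psi$, is determined a.e.\ on $\{\sigma>0\}$ by the data.

Now let $\lambda,\mu$ be densities and set $h=\lambda-\mu$. Then $h=\sigma=0$ a.e.\ outside $\cT$, and on a.e.\ ray
\begin{equation}\label{eq:balance}
 \int_\R h^x\,ds=0,\qquad \sigma(x_s)J(x,s)=\int_{-\infty}^sh^x\ge0\quad(s\in I(x)).
\end{equation}
The first identity is \cite[Theorem 1.5]{Kl}, and the second follows by disintegrating \eqref{eq:defsigma} along the rays. We always use the representative of $\sigma$ given by \eqref{eq:balance}. Note that $\sigma$ depends only on $h$, and that $\sigma>0$ a.e.\ on $\{h\ne0\}$.

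The monotone map is the identity outside $\cT$. On $\cT$ it is $T(x)=x_{\tau(x)}$, where $\int_{-\infty}^{\tau(x)}\mu^x=\int_{-\infty}^0\lambda^x$. Equivalently,
\begin{equation}\label{eq:defT}
 \int_0^{\tau(x)}\mu^x(s)\,ds=\sigma(x).
\end{equation}
A monotone function is constant on an interval for at most countably many of its values. Hence for $\lambda$-a.e.\ $x\in\cT$ equation \eqref{eq:defT} has exactly one real solution, and it lies in $I(x)$. In particular $T(x)=x$ for $\lambda$-a.e.\ $x$ with $\sigma(x)=0$.

Objects attached to $(\lambda_k,\mu_k,\psi_k)$ carry the index $k$. We write $\vhi^{x,k}$ for $\vhi^x$ computed with $\psi_k$. The next lemma is what compactness alone provides.

\begin{lemma}\label{lem:first}
Assume \eqref{eq:conv} and normalize $\psi_k(0)=0$. Let $\gamma_k$ be an optimal plan between $(h_k)_+$ and $(h_k)_-$. Along a subsequence:
\begin{itemize}
\item $\psi_k$ converges locally uniformly to a potential $\psi$ for $(\lambda,\mu)$, and $\nabla\psi_k\to\nabla\psi$ in $L^2(\sigma)$;
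\item $\gamma_k$ converges weakly to an optimal plan $\gamma$ between $h_+$ and $h_-$, and $|x-y|$ is uniformly integrable with respect to the $\gamma_k$;
\item $\sigma_k\rightharpoonup\sigma$ as measures, and $\int\sigma_k\to\int\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
By the theorems of Arzel\`a--Ascoli and Prokhorov, $\psi_k$ and $\gamma_k$ have limits along a subsequence. The uniform integrability follows from \eqref{eq:conv}. We may therefore pass to the limit in $\int|x-y|\,d\gamma_k=-\int\psi_kh_k$, which shows that both limits are optimal, and in \eqref{eq:defsigma}. The convergence of the gradients is \eqref{eq:FGT} with $\phi=\psi_k$.
\end{proof}

\section{Second-order stability}\label{sec:second}
This section is devoted to the following result.

\begin{proposition}\label{prop:hess}
Along the subsequence of Lemma \ref{lem:first}, $A_k\to A$ locally in measure on $\{h\ne0\}$.
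\end{proposition}

Replacing $(h,\psi)$ by $(-h,-\psi)$, it is enough to consider $\{h<0\}$. Set $\beta_k=\min(1,|A_k-A|)\one_{\{h<0\}}$. We may assume that $\beta_k$ converges weakly-$*$ in $L^\infty$ to some $\beta$, and we must show that $\beta=0$. By \eqref{eq:disint}, it suffices to show that $\beta$ vanishes a.e.\ on a.e.\ ray of $\psi$.

We thus fix a ray of $\psi$ with the following properties: \eqref{eq:riccati} and \eqref{eq:balance} hold on it; at a.e.\ point of it $\psi$ has a Taylor expansion with Hessian $A$; and it satisfies the conclusion of Lemma \ref{lem:leb} for $h$, $\sigma$, $\beta$, $\one_{\{h<0\}}$ and $A/(1+|A|)$.

\subsection{Blow-up around a ray}
Choose coordinates $x=(x',t)\in\R^{n-1}\times\R$ in which the ray is $\{0\}\times(a,b)$, with $a<0<b$. Subtracting a constant from all the potentials, assume that $\psi(0,t)=t$. In this section balls are in $\R^{n-1}$, a dot denotes $d/dt$, and $\bar\vhi(t)=\vhi(0,t)$. Let $\bar H(t)$ be the upper left $(n-1)\times(n-1)$ block of $A(0,t)$, and set
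\[
 Y(t)=\Id+t\bar H(0),\qquad\bar J=\det Y .
\]
All these matrices commute, $Y>0$ on $(a,b)$, $\dot Y=\bar HY$ and $\dot{\bar H}=-\bar H^2$. By \eqref{eq:balance},
\begin{equation}\label{eq:barsigma}
 \bar\sigma(t)\bar J(t)=\int_a^t\bar h\bar J,\qquad\int_a^b\bar h\bar J=0 .
\end{equation}

Let $\eps_j\to0$ and $\Phi_j(y,t)=(\eps_jY(t)y,t)$. Choose $k_j\to\infty$ fast enough, and write $j$ for the index $k_j$. By Lemmas \ref{lem:leb} and \ref{lem:first} we can arrange that, on compact subsets of $\R^{n-1}\times(a,b)$,
\begin{equation}\label{eq:blow}
 \begin{gathered}
 \eps_j^{-2}(\psi_j-\psi)\circ\Phi_j\to0\ \text{ uniformly},\qquad h_j\circ\Phi_j\to\bar h\ \text{ in }L^1,\\
 \sigma_j\circ\Phi_j\rightharpoonup\bar\sigma\quad\text{and}\quad\beta_j\circ\Phi_j\rightharpoonup\bar\beta\quad\text{as measures}.
 \end{gathered}
\end{equation}
From now on we identify $(y,t)$ with the point $\Phi_j(y,t)$, so that $dx=\eps_j^{n-1}\bar J\,dy\,dt$. Define $w_j$ by
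\[
 \psi_j=t+\tfrac12\bar H(t)x'\cdot x'+\eps_j^2\,w_j(y,t).
\]
For a.e.\ $t$, the Taylor expansion of $\psi$ shows that $w_j(\cdot,t)\to0$ locally uniformly. Moreover $w_j$ is nonincreasing in $t$. Indeed, the curve $t\mapsto\Phi_j(y,t)$ has speed at most $1+\frac12\eps_j^2|\dot Yy|^2$, and this is the derivative of $t+\frac12\bar Hx'\cdot x'$ along it. Hence
\begin{equation}\label{eq:flat}
 w_j\to0\quad\text{locally uniformly on }\R^{n-1}\times(a,b).
\end{equation}

\subsection{Length of the rays}
Let $\cI\subset(a,b)$ be a compact interval. Fix a compact interval $\cI^+\subset(a,b)$ containing $\cI$ in its interior, and set $U_j=\Phi_j(\bar B_3\times\cI^+)$. On $U_j$ we have $|\psi_j-t|\le C\eps_j^2$. So if a piece of a ray of $\psi_j$, of length $\ell$ and increment $(\Delta x',\Delta t)$, lies in $U_j$, then
\begin{equation}\label{eq:conf}
 0\le\ell-\Delta t\le C\eps_j^2,\qquad|\Delta x'|^2=(\ell-\Delta t)(\ell+\Delta t)\le C\eps_j^2\ell .
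\end{equation}
Thus $y$ varies by at most $C(\sqrt\ell+\ell)$ along it. Consequently there is $r(\cI)>0$, smaller than the distance from $\cI$ to $\partial\cI^+$, with the following property: for large $j$, every piece of a ray of length at most $r(\cI)$ which meets $B_2\times\cI$ stays in $U_j$.

For $0<r\le r(\cI)$, let $S=S(\cI,r)$ be the set of $t\in\cI$ such that
\[
 \bar h(t)\le-r\quad\text{and}\quad\frac1s\int_t^{t+s}|\bar h-\bar h(t)|\le\frac{|\bar h(t)|}{2n}\quad\text{for all }0<|s|\le r .
\]
As $r\to0$, these sets increase to almost all of $\cI\cap\{\bar h<0\}$. Finally let
\[
 \cG_j(r)=\{x\in\cT_j:\ a_j(x)\le-r\}.
\]
The next lemma says that over $S$ few rays have started recently, and few carry little mass.

\begin{lemma}\label{lem:long}
Let $S=S(\cI,r)$. For the measure $dy\,dt$,
\[
 \lim_{j}\big|(B_2\times S)\setminus\cG_j(r)\big|=0,\qquad\lim_{c\to0}\limsup_j\big|(B_2\times S)\cap\{\sigma_j\le c\}\big|=0 .
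\]
\end{lemma}
\begin{proof}
We compute with the measure $dx$. Let $E_j=\Phi_j(B_2\times S)$ and $\omega_j=|h_j-\bar h(t)|\one_{U_j}$, so that $\|\omega_j\|_{L^1}=o(\eps_j^{n-1})$ by \eqref{eq:blow}. Outside $\cT_j$ we have $h_j=0$, hence $\omega_j\ge r$ a.e.\ on $E_j\setminus\cT_j$. This set therefore has measure $o(\eps_j^{n-1})$.

Let $x\in E_j\cap\cT_j$, and let $L\subset I_j(x)$ be an interval of length at most $r$ with $0$ as an endpoint. The coordinate $t$ is an affine function of $s$ along the ray, with slope at most one in absolute value. The definition of $S$ and Lemma \ref{lem:elem}(i) then give
\begin{equation}\label{eq:neg}
 \int_Lh_j^{x,j}\le-\frac r2\int_LJ_j(x,s)\,ds+\int_L\omega_j^{x,j}.
\end{equation}

Suppose that $a_j(x)>-r$, and take $L=(a_j(x),0)$. The left-hand side of \eqref{eq:neg} is $\sigma_j(x)\ge0$, so $\int_LJ_j\le\frac2r\int_\R\omega_j^{x,j}$. On a given ray, this bounds the weighted length of the whole initial segment ending at such a point $x$, and hence that of the set of all such points. By \eqref{eq:disint} these points fill a set of measure at most $\frac2r\|\omega_j\|_{L^1}$. This proves the first claim.

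Now fix $0<\ell\le r$. If $b_j(x)>\ell$, then \eqref{eq:balance}, \eqref{eq:neg} and Lemma \ref{lem:elem}(i) give
\[
 \sigma_j(x)\ge-\int_0^\ell h_j^{x,j}\ge\frac{r\ell}{2n}-\int_0^\ell\omega_j^{x,j}.
\]
By \eqref{eq:shift}, the integral in $x$ of the last term is at most $\ell\|\omega_j\|_{L^1}$. So $\sigma_j>r\ell/(4n)$ on $E_j\cap\{b_j>\ell\}$, outside a set of measure $o(\eps_j^{n-1})$. By Lemma \ref{lem:elem}(iii), the set $E_j\cap\cG_j(r)\cap\{b_j\le\ell\}$ has measure at most $C(\ell/r)\eps_j^{n-1}$. Letting $\ell\to0$ proves the second claim.
\end{proof}

\subsection{A monotone quantity}
By \eqref{eq:flat} and a diagonal argument, there is a sequence $\eta_j\to0$ such that
\begin{equation}\label{eq:eta}
 \eps_j+\sup_{\bar B_3\times\cI}|w_j|^{1/2}=o(\eta_j)\quad\text{for every compact interval }\cI\subset(a,b).
\end{equation}
Consider a ray of $\psi_j$ on which $t$ increases, and write its supporting line as $t\mapsto\Phi_j(y(t),t)$. Since $Yy$ is affine in $t$,
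\begin{equation}\label{eq:line}
 y(t)=y(0)+tY(t)^{-1}\dot y(0),\qquad Y(t)^2\dot y(t)=\dot y(0).
\end{equation}
We call such a ray \emph{admissible} if $|y(0)|\le1$ and $|\dot y(0)|\le\eta_j$. Over a compact interval, admissible rays lie in $\{|y|\le1+o(1)\}$, and their directions tend uniformly to the vertical.

We say that $(y,t)\in\cT_j$ is a \emph{contact point} if
\begin{equation}\label{eq:contact}
 w_j(y+\xi,t)\ge w_j(y,t)+\nabla_yw_j(y,t)\cdot\xi-\tfrac12|\xi|^2\qquad\text{for all }|\xi|\le1 .
\end{equation}
Let $H_j$ be the upper left block of $A_j$, and let $W_j=Y(H_j-\bar H)Y$. Then $W_j=D_y^2w_j$ a.e.\ on $\cT_j$. Define
\[
 \theta_j=\begin{cases}\det(\Id+W_j)&\text{at contact points of admissible rays,}\\0&\text{elsewhere.}\end{cases}
\]

\begin{lemma}\label{lem:mono}
Along a.e.\ admissible ray, $\theta_j$ is a nonnegative and nonincreasing function of $t\in(a,b)$. At a.e.\ point of such a ray where $\theta_j>0$, we have $\Id+W_j>0$ and
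\begin{equation}\label{eq:diss}
 -\dot\theta_j\ge\theta_j\tr\big((\Id+W_j)^{-1}W_jY^{-2}W_j\big).
\end{equation}
\end{lemma}
\begin{proof}
We first show that the contact points form an initial segment of the part of the ray with $a<t<b$. Set $Q=\bar H-Y^{-2}$. A direct computation gives $\dot Q+Q^2=Y^{-4}$. In the original variables, \eqref{eq:contact} reads
\begin{equation}\label{eq:contact2}
 \psi_j(x'+\xi,t)\ge\psi_j(x',t)+p\cdot\xi+\tfrac12Q(t)\xi\cdot\xi\qquad\text{for }|Y(t)^{-1}\xi|\le\eps_j,
\end{equation}
with $p=\nabla_{x'}\psi_j(x',t)$.

Write the ray as $(x'(t),t)$, with $\dot x'=v$, and let $\Lambda(v)=\sqrt{1+|v|^2}$. Along the ray, $p=\nabla\Lambda(v)$ is constant and $\psi_j$ has derivative $\Lambda(v)$. Let $\xi(t)$ solve $\dot\xi=Q\xi$. Then $\frac d{dt}(Y^{-1}\xi)=-Y^{-2}(Y^{-1}\xi)$, so $|Y^{-1}\xi|$ is nonincreasing. Consider
\[
 D(t)=\psi_j(x'(t)+\xi(t),t)-\psi_j(x'(t),t)-p\cdot\xi(t)-\tfrac12Q\xi\cdot\xi .
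\]
Since $\psi_j$ is $1$-Lipschitz and $D^2\Lambda\le\Id$,
\begin{align*}
 \dot D&\le\Lambda(v+Q\xi)-\Lambda(v)-p\cdot Q\xi-\tfrac12(\dot Q+2Q^2)\xi\cdot\xi\\
 &\le-\tfrac12(\dot Q+Q^2)\xi\cdot\xi\le0 .
\end{align*}
Suppose that the point at height $t_2$ is a contact point, and let $t_1<t_2$ and $|Y(t_1)^{-1}\xi(t_1)|\le\eps_j$. Then $D(t_1)\ge D(t_2)\ge0$. So the point at height $t_1$ is a contact point too.

On this initial segment, $\Id+W_j\ge0$ at every point where $\psi_j$ has a Taylor expansion with Hessian $A_j$, hence everywhere by continuity. By \eqref{eq:riccati}, $dA_j/ds=-A_j^2$. The upper left block of $A_j^2$ is at least $H_j^2$, and $ds/dt\ge1$. Thus $\dot H_j\le-H_j^2$. With $B=H_j-\bar H$ we get
\[
 \dot W_j=Y\big(\bar HB+B\bar H+\dot H_j+\bar H^2\big)Y\le-YB^2Y=-W_jY^{-2}W_j .
\]
Both claims follow.
\end{proof}

We next compute the integral of $\theta_j$ over cross-sections. The upper bound comes from the injectivity of the contact map, and the lower bound from its surjectivity.

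\begin{lemma}\label{lem:slice}
Let $\cI\subset(a,b)$ be a compact interval and $S=S(\cI,r)$. Then
\begin{equation}\label{eq:upper}
 \int\theta_j(y,t)\,dy\le|B_1|+o(1)\qquad\text{uniformly for a.e.\ }t\in\cI,
\end{equation}
and
\begin{equation}\label{eq:lower}
 \int_S\Big(|B_1|-\int\theta_j\one_{\cG_j(r/2)}(y,t)\,dy\Big)_+dt\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta_j=\sup_{\bar B_3\times\cI}|w_j|$. For a.e.\ $t$, the \emph{contact map} $y\mapsto y+\nabla_yw_j(y,t)$ is Lipschitz on the section of each $\cT_j^\rho$, $\rho>0$, with differential $\Id+W_j$ a.e. So the area formula applies to it. For $z\in\R^{n-1}$ set
\[
 F_z(y)=w_j(y,t)+\tfrac12|y-z|^2,\qquad y\in\bar B_3 .
\]

{\it Step 1.} Let $(y,t)$ be a contact point on an admissible ray, and let $z=y+\nabla_yw_j$. By \eqref{eq:contact} we have $|\nabla_yw_j|\le2\sqrt{\delta_j}$, so $|z|\le1+o(1)$. Condition \eqref{eq:contact} says that $y$ minimizes $F_z$ within distance one of $y$. Since $\delta_j\to0$, it minimizes $F_z$ on all of $\bar B_3$.

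The function $z\mapsto\min F_z-\frac12|z|^2$ is concave, and $-y$ is a supergradient of it at $z$ for every minimizer $y$ of $F_z$. So the minimizer is unique for a.e.\ $z$, and the area formula gives \eqref{eq:upper}.

{\it Step 2.} It is enough to prove \eqref{eq:lower} along a subsequence of an arbitrary subsequence. By Lemma \ref{lem:long} we may therefore assume that
\[
 N_j(t')=\{y\in B_2:(y,t')\notin\cG_j(r)\}
\]
satisfies $|N_j(t')|\to0$ for a.e.\ $t'\in S$. For a.e.\ $t\in S$ there are such heights $t'=t+\tau$ with $\tau>0$ arbitrarily small. We fix $t$, and fix $\tau$ small in terms of $\cI$ and $r$. Constants below depend only on $\cI$ and $r$.

Let $\rho<1$. For each $z\in B_\rho$ choose a minimizer $y$ of $F_z$. It satisfies $|y-z|\le2\sqrt{\delta_j}$. Minimality says that \eqref{eq:contact2} holds at $x'=\eps_jY(t)y$ with
\[
 p=\eps_jY^{-1}z+Qx'=O(\eps_j),
\]
although we do not yet know that $(x',t)$ lies on a ray. Set
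\[
 v=\frac p{\sqrt{1-|p|^2}},\qquad Z=x'+\tau v .
\]
The $y$-coordinate of the point $(Z,t')$ is within $C\tau$ of $y$, so it lies in $B_2$.

We claim that $(Z,t')\in\cG_j(r)$ for all $z$ outside a set of measure $o(1)$. Take two values of $z$ and denote differences by $\Delta$. Minimality gives $\Delta z\cdot\Delta y\ge0$. In other words $g\cdot\Delta x'\ge0$, where $g=\eps_jY^{-1}\Delta z$. Since $\Delta p=g+Q\Delta x'$, we have
\[
 \Delta Z=\Delta x'+\tau g+\tau Q\Delta x'+O(\tau\eps_j^2|\Delta p|),
\]
and $|\Delta x'+\tau g|\ge(|\Delta x'|+\tau|g|)/\sqrt2$. Hence $|\Delta Z|\ge\tau|g|/2\ge c\tau\eps_j|\Delta z|$ for small $\tau$ and large $j$. So $z$ is a Lipschitz function of $Z$, and the exceptional set of $z$ has outer measure at most $C\tau^{1-n}|N_j(t')|$. This proves the claim.

{\it Step 3.} Suppose that $(Z,t')\in\cG_j(r)$. Apply \eqref{eq:conf} to the piece of its ray of length $r$ ending at $(Z,t')$. It shows that $t$ increases on this ray and that $|\dot x'|\le C\eps_j$. So the ray meets the height $t$ at a point $(x'+\xi,t)\in\cG_j(r/2)$ with $|\xi|\le C\tau\eps_j$. For small $\tau$, this $\xi$ is allowed in \eqref{eq:contact2}. Moreover
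\[
 \psi_j(x'+\xi,t)+\tau\Lambda(v-\xi/\tau)=\psi_j(Z,t')\le\psi_j(x',t)+\tau\Lambda(v).
\]
As $D^2\Lambda\ge\frac12\Id$ near the origin, $\tau\Lambda(v-\xi/\tau)\ge\tau\Lambda(v)-p\cdot\xi+|\xi|^2/(4\tau)$. Together with \eqref{eq:contact2} this gives $\frac12Q\xi\cdot\xi+|\xi|^2/(4\tau)\le0$. Hence $\xi=0$ if $\tau$ is small.

Thus $(x',t)\in\cG_j(r/2)$, and its ray has slope $v$. In particular $w_j$ is differentiable there, $z=y+\nabla_yw_j$, and $(y,t)$ is a contact point. From $\eps_j(\dot Yy+Y\dot y)=v=p+O(\eps_j^3)$ and \eqref{eq:line} we find
\[
 \dot y(0)=z-y+O(\eps_j^2),
\]
which is $o(\eta_j)$ by \eqref{eq:eta}. Also $|y(0)|\le\rho+o(1)$. So the ray is admissible for large $j$.

We have shown that the contact map sends the contact points of admissible rays lying in $\cG_j(r/2)$ onto a set of measure at least $|B_\rho|-o(1)$. By the area formula, $\liminf_j\int\theta_j\one_{\cG_j(r/2)}\,dy\ge|B_\rho|$. Let $\rho\to1$ and apply dominated convergence in $t$.
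\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{prop:hess}]
Fix $S_0=S(\cI_0,r_0)$ and write $\cG_j^0=\cG_j(r_0/2)$.

{\it Step 1.} We claim that
\begin{equation}\label{eq:key}
 \int_{S_0}\int\sigma_j\,\theta_j\one_{\cG_j^0}|W_j|^2\,dy\,dt\to0 .
\end{equation}
Let $\cI\supset\cI_0$, $r\le\min(r_0,r(\cI))$ and $S=S(\cI,r)$. By \eqref{eq:riccati}, $A_j\le(2/r)\Id$ on $\cG_j(r/2)$. So there is $K=K(\cI,r)$ such that $\theta_j<K$ at all points of $\cG_j(r/2)$ with $t\in\cI$. Set $\vartheta_j=\min(\theta_j,K)$. Let $\zeta\in C_c^1(a,b)$ increase from $0$ to $1$ on $(a,a']$, where $a'<\min\cI$, then equal one up to $\max\cI$, and then decrease.

On an admissible ray, $\Sigma=\sigma_jJ_j$ is nonnegative, vanishes at both ends, and has derivative $h_jJ_j$ with respect to arclength. We integrate $h_jJ_j\zeta\vartheta_j$ by parts. Since $\vartheta_j$ is nonincreasing and $\frac12\le dt/ds\le1$,
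\[
 \frac12\int\Sigma\,\zeta\,(-\dot\vartheta_j)\,ds\le\int h_jJ_j\,\zeta\,\vartheta_j\,ds+K\int\Sigma\,(\dot\zeta)_+\,ds .
\]
Here $\dot\vartheta_j$ is the a.e.\ derivative; the singular part has a favorable sign and has been dropped.

At the points of $\cG_j^0$ with $t\in\cI_0$ and $\theta_j>0$, we have $-\Id\le W_j\le C_0\Id$ and $\vartheta_j=\theta_j<K$. By \eqref{eq:diss}, $-\dot\vartheta_j\ge c_0\theta_j|W_j|^2$ a.e.\ there. The constants $c_0,C_0$ depend only on $(\cI_0,r_0)$. Now sum over the admissible rays using \eqref{eq:disint}, and divide by $\eps_j^{n-1}$. For large $j$, and with a new constant $c_0>0$,
\[
 c_0\int_{S_0}\int\sigma_j\theta_j\one_{\cG_j^0}|W_j|^2
 \le\iint h_j\,\zeta\,\vartheta_j\,\bar J\,dy\,dt+K\iint_{\{|y|\le2\}}\sigma_j(\dot\zeta)_+\bar J\,dy\,dt .
\]

Consider the first term on the right. Since $\vartheta_j\le K$, by \eqref{eq:blow} we may replace $h_j$ by $\bar h$ up to an error $o(1)$. Where $\bar h>0$ we use \eqref{eq:upper}, on the support of $\zeta$. On $S$ we use \eqref{eq:lower}. The remaining heights contribute a nonpositive amount. By \eqref{eq:barsigma}, the upper limit of this term is therefore at most
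\[
 |B_1|\Big(\int_a^b\bar h_+\bar J-\int_S\bar h_-\bar J\Big)=|B_1|\int_{(a,b)\setminus S}\bar h_-\bar J .
\]
By \eqref{eq:blow}, the upper limit of the second term is at most $K|B_2|\sup_{(a,a']}\bar\sigma\bar J$. This tends to zero as $a'\to a$, by \eqref{eq:barsigma}.

The left-hand side does not depend on $a'$, $r$ or $\cI$. Letting first $a'\to a$, then $r\to0$, and then $\cI\uparrow(a,b)$, we obtain \eqref{eq:key}.

{\it Step 2.} Over $S_0$, the function $\theta_j\one_{\cG_j^0}|W_j|^2$ is bounded uniformly in $j$, and is supported in $\{|y|\le1+o(1)\}$. By the second part of Lemma \ref{lem:long}, the weight $\sigma_j$ can be removed from \eqref{eq:key}. For $\delta>0$ let
\[
 E_j=\{(y,t):\ t\in S_0,\ \theta_j>0,\ |W_j|\le\delta\}.
\]
Then $\theta_j\one_{\cG_j^0}$ has integral $o(1)$ over the complement of $E_j$ in $\R^{n-1}\times S_0$. By \eqref{eq:lower},
\[
 (1+\delta)^{n-1}|E_j|\ge\iint_{E_j}\theta_j\ge|B_1||S_0|-o(1).
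\]
Since $E_j\subset B_{1+o(1)}\times S_0$ and $\delta$ is arbitrary, $H_j\to\bar H$ in measure on $B_1\times S_0$. The points of $E_j$ lie on admissible rays, so $e_j$ also converges in measure to the vertical direction. As $A_j$ is symmetric and $A_je_j=0$, it follows that $A_j\to A(0,t)$ in measure on $B_1\times S_0$.

The sets $S_0$ exhaust $\{\bar h<0\}$ up to a null set. By the choice of the ray, $A\circ\Phi_j\to A(0,t)$ and $\one_{\{h<0\}}\circ\Phi_j\to\one_{\{\bar h<0\}}$ locally in measure. Hence $\beta_j\circ\Phi_j\to0$ locally in measure on $B_1\times(a,b)$. By \eqref{eq:blow}, $\bar\beta=0$ a.e., which is what we had to prove.
\end{proof}

\section{Stability of the monotone map}\label{sec:map}
We now propagate Proposition \ref{prop:hess} along the rays. We keep the setting of Lemma \ref{lem:first}. The following lemma compares the data seen along the rays of $\psi_k$ and of $\psi$ through a given point.

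\begin{lemma}\label{lem:needle}
Let $E\subset\cT$. Assume that for a.e.\ $x\in E$ we have $x\in\cT_k$ for large $k$, $e_k(x)\to e(x)$ and $A_k(x)\to A(x)$. If $\vhi_k\to\vhi$ in $L^1(\R^n)$, then along a subsequence
\[
 \int_{I_k(x)}|\vhi_k^{x,k}-\vhi^x|\,ds\to0\qquad\text{for a.e.\ }x\in E .
\]
\end{lemma}
\begin{proof}
It is enough to prove convergence in measure when $E$ is bounded. By Lemma \ref{lem:elem}(ii), applied to $\psi$ and to $\psi_k$, we may assume that $\vhi_k=\vhi\in C_c(\R^n)$. If $s\in I_k(x)$ for infinitely many $k$, then $\psi(x_s)=\psi(x)+s$. Hence
\begin{equation}\label{eq:usc}
 s\notin\overline{I(x)}\quad\Longrightarrow\quad s\notin I_k(x)\ \text{ for large }k .
\end{equation}
For $s\in I(x)$ we have $\vhi(x+se_k(x))J_k(x,s)\to\vhi^x(s)$. Dominated convergence in $s$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limits in the statement do not depend on the choice of $\psi$. We may therefore pass to subsequences freely, and take for $\psi$ the limit given by Lemma \ref{lem:first}.

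{\it Step 1.} Let $F(z,\mathsf A,\varsigma)$ be a continuous function of a point, a matrix and a nonnegative number. Assume that it takes values in $[0,1]$ and is nondecreasing in $\varsigma$. We claim that
\begin{equation}\label{eq:limsup}
 \limsup_k\int\sigma_k\,F(z,A_k,\sigma_k)\,dz\le\int\sigma\,F(z,A,\sigma)\,dz .
\end{equation}
By Lemma \ref{lem:first}, Proposition \ref{prop:hess} and the convergence $h_k\to h$, Lemma \ref{lem:needle} applies along a subsequence with $E=\{h>0\}$ and $\vhi_k=h_k$. For a.e.\ $x\in E$ and $s\in I(x)\cap I_k(x)$, \eqref{eq:balance} gives
\[
 \sigma_k(x+se_k(x))J_k(x,s)=\int_{a_k(x)}^sh^x+o(1)\le\sigma(x_s)J(x,s)+o(1),
\]
because $\int_{-\infty}^{a_k(x)}h^x\ge0$. In addition, $J_k(x,s)\to J(x,s)>0$, and $A_k(x+se_k(x))\to A(x_s)$ by \eqref{eq:riccati}. Set
\[
 f(x,s)=F(x_s,A(x_s),\sigma(x_s))\one_{I(x)}(s),
\]
and define $f_k$ in the same way from $\psi_k$. Using \eqref{eq:usc}, we get $\limsup_kf_k(x,s)\le f(x,s)$ for a.e.\ $x\in E$ and a.e.\ $s$. Hence, for each $\ell>0$,
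\[
 \int\Big(\int_0^\ell(f_k-f)_+\,ds\Big)(h_k)_+\,dx\to0 .
\]
Let $G(x,y)=\int_0^{|y-x|}f(x,s)\,ds$. By \eqref{eq:defsigma} and the uniform integrability of $|y-x|$,
\[
 \int\sigma_kF(z,A_k,\sigma_k)\,dz=\int\int_0^{|y-x|}f_k(x,s)\,ds\,d\gamma_k\le\int G\,d\gamma_k+o(1).
\]

The function $G$ is measurable in $x$, $1$-Lipschitz in $y$, and satisfies $0\le G\le|y-x|$. By Lusin's theorem it is continuous on $E'\times\R^n$ for compact sets $E'$ with $\int_{\R^n\setminus E'}h_+$ arbitrarily small. The first marginals of $\gamma_k$ converge strongly to $h_+$, so $\limsup_k\int G\,d\gamma_k\le\int G\,d\gamma$. Since $\gamma$ is optimal, the last integral is the right-hand side of \eqref{eq:limsup}.

{\it Step 2.} Let $\tilde\sigma$ be continuous, positive and integrable. Take $F=(1-\tilde\sigma(z)/\varsigma)_+$ in \eqref{eq:limsup}. We get $\limsup_k\int(\sigma_k-\tilde\sigma)_+\le\int(\sigma-\tilde\sigma)_+$, and therefore
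\[
 \limsup_k\int(\sigma_k-\sigma)_+\le\|\sigma-\tilde\sigma\|_{L^1}.
\]
The right-hand side can be made arbitrarily small, and $\int\sigma_k\to\int\sigma$. This proves (ii).

Next take $F=\min(1,|\mathsf A-\tilde A(z)|)$, with $\tilde A$ a continuous matrix field. By (ii) and the triangle inequality,
\[
 \limsup_k\int\sigma\min(1,|A_k-A|)\le2\int\sigma\min(1,|A-\tilde A|).
\]
The right-hand side can again be made arbitrarily small. This proves (iii).

{\it Step 3.} Along a subsequence, $\lambda_k\to\lambda$ and $\sigma_k\to\sigma$ a.e. By (iii) and Lemma \ref{lem:first}, Lemma \ref{lem:needle} now applies with $E=\{\sigma>0\}$ and $\vhi_k=\mu_k$. For a.e.\ $x\in\{\lambda>0,\ \sigma>0\}$, \eqref{eq:defT} gives
\[
 \int_0^{\tau_k(x)}\mu^x=\int_0^{\tau_k(x)}\mu_k^{x,k}+o(1)=\sigma_k(x)+o(1)\to\sigma(x).
\]
The function $\tau\mapsto\int_0^\tau\mu^x$ is nondecreasing and takes the value $\sigma(x)$ only at $\tau(x)$. So $\tau_k(x)\to\tau(x)$, and $T_k(x)\to T(x)$.

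Set $V_k=(T_k-x)\lambda_k$ and $V=(T-x)\lambda$. We have shown that $V_k\to V$ a.e.\ on $\{V\ne0\}$. Moreover
\[
 \|V_k\|_{L^1}=W_1(\lambda_k,\mu_k)\to W_1(\lambda,\mu)=\|V\|_{L^1}.
\]
By Fatou's lemma $\int_{\{V=0\}}|V_k|\to0$, and then $V_k\to V$ in $L^1$ by the Riesz--Scheff\'e lemma. Since $x\lambda_k\to x\lambda$ in $L^1$, this proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BV}]
The densities in the statement lie in a compact set of probability densities in $L^1(B_R)$, on which $W_1$ induces the $L^1$ topology. By Theorem \ref{thm:main}, the map $(\lambda,\mu)\mapsto(\lambda T,\sigma)$ is continuous on pairs from this set, hence uniformly continuous.
\end{proof}

\begin{remark}\label{rem:example}
The continuity in Theorem \ref{thm:main} is not uniform. In the plane with coordinates $(t,y)$, let $N$ be a large integer and $\kappa\in\{0,1\}$. On the strip $\{0<y-\kappa t/N<1\}$ set
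\[
 \lambda_\kappa=\one_{(0,1)}(t),\qquad\mu_\kappa=\one_{(2,3)}(t)\big(1+\tfrac12\cos(2\pi Ny)\cos(4\pi t)\big),
\]
and let both vanish elsewhere. The two pairs are at distance $O(1/N)$ in $L^1$, and the densities lie between $1/2$ and $3/2$ on their supports. Every line of slope $\kappa/N$ carries the same mass for $\lambda_\kappa$ and $\mu_\kappa$, so these lines are the rays. The first component $\tau$ of $T_\kappa(t,y)$ solves
\[
 \int_2^\tau\Big(1+\tfrac12\cos\big(2\pi(Ny+\kappa(s-t))\big)\cos(4\pi s)\Big)ds=t .
\]
Thus $\tau$ is a fixed continuous function of $(t,Ny)$, periodic in the second variable. The functions for $\kappa=0$ and $\kappa=1$ differ, for instance when $Ny=1/4$ and $t$ is small. Hence $\|\lambda_0T_0-\lambda_1T_1\|_{L^1}$ does not tend to zero as $N\to\infty$.
\end{remark}

\section{The critical exponent for the potentials}\label{sec:exp}
As in \cite{FGT}, we combine \eqref{eq:FGT} with a lower bound for $\sigma$. The improvement comes from the concavity of the Jacobian along the rays.

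\begin{proof}[Proof of Theorem \ref{thm:exp}]
Write $d(x)=d(x,\partial\X)$. Since $\mu$ does not charge the interior of $\X$, an optimal plan moves a.e.\ $x\in\X$ by at least $d(x)>0$. So a.e.\ $x\in\X$ belongs to $\cT$ and satisfies $b(x)\ge d(x)$. By \eqref{eq:defsigma}, for $\vhi\ge0$,
\[
 \int\vhi\,\sigma\ge\frac1M\int_\X\int_0^{d(x)}\vhi(x_s)\,ds\,dx .
\]
Set $\ell=\min(|a|,d/2)$ on $\X\cap\cT$. If $0<s<\ell(z)$, then $z_{-s}\in\X$ and $d(z_{-s})>s$. Changing variables by \eqref{eq:shift} and using Lemma \ref{lem:elem}(i), we obtain
\begin{equation}\label{eq:lowsigma}
 \sigma(z)\ge\frac1M\int_0^{\ell(z)}J(z,-s)\,ds\ge\frac{\ell(z)}{nM}\qquad\text{for a.e.\ }z\in\X .
\end{equation}

Let $r\ge s>0$. On the set $\{z\in\X:\ |a|\le s,\ r<d\le2r\}$ we have $b\ge r$ a.e., and the forward segments of length $r/2$ stay in $\{x\in\X:d\le3r\}$. By Lemma \ref{lem:elem}(iii), this set has measure at most $3\cdot2^nPs$. Sum over $r=2^is\le\diam\X$ and add the set $\{d\le2s\}$. This gives
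\[
 |\{\ell\le s\}|\le Cs\log(2+1/s).
\]
By a dyadic decomposition, $\int_{\{\ell>s\}}\ell^{-1}\le C\log^2(2+1/s)$.

Set $f=|\nabla\psi-\nabla\phi|\le2$. By \eqref{eq:FGT} and \eqref{eq:lowsigma}, $\int_\X\ell f^2\le C\delta$. The Cauchy--Schwarz inequality then yields
\[
 \int_\X f\le2|\{\ell\le s\}|+\Big(\int_\X\ell f^2\Big)^{1/2}\Big(\int_{\{\ell>s\}}\ell^{-1}\Big)^{1/2}\le C(s+\sqrt\delta)\log(2+1/s).
\]
Taking $s=\sqrt\delta$, or $s\to0$ if $\delta=0$, and using $\lambda\le M$, we get the first estimate. Since $\|f\|_{L^1(\lambda)}\le2$, \eqref{eq:alpha} follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} L.~Ambrosio and A.~Pratelli, Existence and stability results in the $L^1$ theory of optimal transportation, in \emph{Optimal Transportation and Applications}, Lecture Notes in Math. 1813, Springer, 2003, 123--160.
\bibitem{CFM} L.~Caffarelli, M.~Feldman and R.~J.~McCann, Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs, \emph{J. Amer. Math. Soc.} 15 (2002), 1--26.
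\bibitem{DM} A.~Delalande and Q.~M\'erigot, Quantitative stability of optimal transport maps under variations of the target measure, \emph{Duke Math. J.} 172 (2023), 3321--3357.
\bibitem{DPF} G.~De~Philippis and A.~Figalli, Second order stability for the Monge--Amp\`ere equation and strong Sobolev convergence of optimal transport maps, \emph{Anal. PDE} 6 (2013), 993--1000.
\bibitem{Dw} S.~Dweik, Lack of regularity of the transport density in the Monge problem, arXiv:1704.07180.
\bibitem{FGT} M.~Fathi, M.~Goldman and D.~Tsodyks, Quantitative rigidity of the Wasserstein contraction under convolution, arXiv preprint, December 2025.
\bibitem{FM} M.~Feldman and R.~J.~McCann, Uniqueness and transport density in Monge's mass transportation problem, \emph{Calc. Var. Partial Differential Equations} 15 (2002), 81--113.
\bibitem{Fo} W.~Ford, Quantitative stability, coercivity and uniqueness of optimal transport plans, arXiv:2609.35574.
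\bibitem{Gw} M.~Gw\'o\'zd\'z, Instability of the ray-monotone selector for $W_1$-optimal transport, arXiv:2604.15474.
\bibitem{Kl} B.~Klartag, Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017); arXiv:1408.6322.
\bibitem{Me} Q.~M\'erigot, Sharp stability of Brenier maps via quantitative regularity of potentials, preprint, 2026.
\bibitem{MT} O.~Mischler and D.~Trevisan, Quantitative stability in optimal transport for general power costs, arXiv:2407.19337.
\bibitem{OAI} OpenAI, Sharp one-third stability of Brenier maps, preprint, 2026, github.com/openai/math.
\bibitem{Sa} F.~Santambrogio, \emph{Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.
\bibitem{Sav} O.~Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.
\bibitem{Sv} V.~\v Sver\'ak, On Tartar's conjecture, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 405--412.
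\bibitem{WW} S.~Wang and X.~Wang, One-third H\"older stability of optimal transport maps from log-concave sources, arXiv:2611.05534.
\end{thebibliography}
\end{document}
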